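\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Large cliques and large independent sets:\\ why do they need $4k-4$ vertices?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertex is {\em $k$-excluding} if no clique of size $k$ contains it, or no independent set of size $k$ contains it. Feige and Pauzner proved that for fixed $\delta>0$ and large $k$, a graph with $n\le(4-\delta)k$ vertices has such a vertex, and that one can be found in time $n^{O(1/\delta^2)}$. We give short proofs of both statements. Existence follows, under the known optimal condition $n<4k-4$, from one application of the Cauchy--Schwarz inequality to the stationary distribution of a random walk. The algorithm splits the graph greedily into two parts and then compares degrees, in time $O(n^2)$ for fixed $\delta$. Combined with the Lov\'asz theta function, the random walk also gives a polynomial-time algorithm for the whole range $n<4k-4$.
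\end{abstract}

\section{Introduction}

Let $G(V,E)$ be a simple graph with $n\ge1$ vertices. Following Feige and Pauzner~\cite{FP}, we say that a vertex is {\em $k$-enabling} if it meets two requirements: it lies in a clique of size $k$, and it lies in an independent set of size $k$. A vertex that fails either requirement is {\em $k$-excluding}, and a graph without such vertices is itself called $k$-enabling. Write $n(k)$ for the least order of a $k$-enabling graph, and $k(n)$ for the largest $k$ attainable with $n$ vertices.

The following known construction (see~\cite{BLLW,FP}) shows what bound to aim for.

\begin{proposition}
\label{pro:example}
For every $k\ge2$, $n(k)\le 4k-4$.
\end{proposition}

\begin{proof}
Arrange four disjoint sets of size $k-1$ in a row. Make the two middle sets cliques and the two outer sets independent, and join consecutive sets completely. Among the three sets not containing a given vertex, there is a clique to which it is fully joined and an independent set in which it has no neighbor.
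\end{proof}

The main result of~\cite{FP} has an existential part and an algorithmic part. The existential part states that $n(k)\ge(4-\frac5m)k$ whenever $m\ge2$ and $k\ge m^3$. Since $\frac{5k}{m}\ge4$ in this range, it is contained in the following theorem.

\begin{restatable}{theorem}{existence}
\label{thm:existence}
For every $k\ge2$, $n(k)\ge 4k-4$.
\end{restatable}

This bound is due to Entringer, Goddard and Henning~\cite{EGH}. Our contribution is the proof in Section~\ref{sec:bound}, which consists of one choice of a probability distribution and one chain of inequalities.

The algorithmic part of~\cite{FP} states that when $n\le(4-\delta)k$, one can find a $k$-excluding vertex, together with a requirement that it fails, in time $n^{O(1/\delta^2)}$.\footnote{This is the running time established in the proof in~\cite{FP}. The statement there writes it as $O(n^{1/\delta^2})$.} Section~\ref{sec:algorithm} gives an elementary algorithm whose running time is linear in the size of the adjacency matrix.

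\begin{restatable}{theorem}{quadratic}
\label{thm:quadratic}
Fix $0<\delta<1$. There is a deterministic $O(n^2)$-time algorithm that, given $G$ and $k$ with $n\le(4-\delta)k$, outputs a $k$-excluding vertex and a requirement that it fails, or correctly reports that $G$ is $k$-enabling. The second outcome is possible only if $k\le 4/\delta$.
\end{restatable}

These two theorems contain the main result of~\cite{FP} in full. The constant hidden in Theorem~\ref{thm:quadratic} grows quickly as $\delta$ decreases. As a supplement, we show in Section~\ref{sec:theta} that semidefinite programming removes $\delta$ altogether.

\begin{restatable}{theorem}{threshold}
\label{thm:threshold}
There is a polynomial-time algorithm that, given $G$ and $k$ with $n<4k-4$, outputs a $k$-excluding vertex and a requirement that it fails.
\end{restatable}

There is little room beyond this range. At $n=4k-4$ a $k$-excluding vertex need not exist, and for $n\ge(4+\varepsilon)k$ it is NP-hard to tell whether one does~\cite{FP}.

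\subsection{Related work}

The function $n(k)$ has been studied several times, with different motivations. Entringer, Goddard and Henning~\cite{EGH} determined it in 1997, even when the cliques and the independent sets have different sizes. Buci\'c, Lidick\'y, Long and Wagner~\cite{BLLW} came to it from partitions of discrete boxes and showed that $n(k)\ge(4-o(1))k$. In that setting, the exact bound was proved by Holzman~\cite{Holzman} and by Ackerman and Pinchasi~\cite{AP}. Feige and Pauzner came to it from secret sharing and conjectured the exact bound, and Bitonti, Hogan and Walker Mackay~\cite{BHW} answered with another proof. We rely on the abstracts for the results of~\cite{AP,EGH}, and on Holzman's account for those of~\cite{BLLW}. The comparison of methods below therefore concerns the other three papers.

The existential proof in~\cite{FP} grows families of disjoint cliques and of disjoint independent sets, and analyzes a recurrence for their sizes. Holzman first modifies a cover by cliques and a cover by independent sets until both are minimal and every member of one meets every member of the other. He then uses linear algebra if the covers are large, and double counting if they are small. The proof closest to ours is that of~\cite{BHW}. It draws a random clique and a random independent set and uses the fact that their expected intersection is at most~1. We take this step from there, and Holzman's double count is its unweighted form. In~\cite{BHW} the two distributions come from linear programming duality. A perturbation argument and a case analysis then relate the values of two linear programs, and a final optimization gives the bound. Our new ingredient is to take both distributions from one stationary random walk. Each of them then determines the other, and none of these further steps is needed.

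The only earlier algorithm that we know of is that of~\cite{FP}. It repeats their recurrence for approximate cliques and independent sets, which it finds by a recursive search for dense subgraphs. We keep their idea of counting the non-edges that leave a union of cliques. What simplifies matters is that cliques of large {\em constant} size suffice, and Ramsey's theorem supplies either these or independent sets of the same size. Removing such sets repeatedly is a standard technique, used for example by Boppana and Halld\'orsson~\cite{BH}.

\section{A tight upper bound on \texorpdfstring{$k(n)$}{k(n)}}
\label{sec:bound}

Recall that every finite Markov chain, even a reducible or periodic one, has a stationary distribution. (Average the distributions of its first $T$ steps, and take a limit point as $T\to\infty$.) With this we can prove our first theorem.

\existence*

\begin{proof}
Let $G$ be $k$-enabling and put $d=k-1$. For each vertex $u$, fix a clique $C_u$ and an independent set $I_u$, both of size $k$ and both containing $u$. A {\em clique step} moves from $u$ to a uniformly random vertex of $C_u\setminus\{u\}$. An {\em IS step} moves from $u$ to a uniformly random vertex of $I_u\setminus\{u\}$.

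A clique step followed by an IS step defines a Markov chain on $V$. Let $p$ be a stationary distribution of this chain. Then a clique step takes $p$ to some distribution $q$, and an IS step takes $q$ back to $p$. That is, for every vertex $v$,
\[
\sum_{u\ne v:\ v\in C_u}p_u=d\,q_v
\qquad\text{and}\qquad
\sum_{w\ne v:\ v\in I_w}q_w=d\,p_v .
\]
Draw $u$ from $p$ and, independently, $w$ from $q$. Adding the terms $u=v$ and $w=v$ to these sums gives $\Pr[v\in C_u]=p_v+dq_v$ and $\Pr[v\in I_w]=q_v+dp_v$. A clique and an independent set share at most one vertex, so
\begin{equation}
\label{eq:main}
1\ \ge\ \mathbb{E}\,|C_u\cap I_w|
\ =\ \sum_{v\in V}(p_v+dq_v)(q_v+dp_v)
\ \ge\ d\sum_{v\in V}(p_v+q_v)^2
\ \ge\ \frac{4d}{n}.
\end{equation}
The second inequality discards the term $(d-1)^2p_vq_v\ge0$ from each summand. The third is Cauchy--Schwarz, as $\sum_v(p_v+q_v)=2$. Hence $n\ge4d$.
\end{proof}

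\begin{remark}
The proof also gives the general lower bound of~\cite{EGH,AP,BHW}. With cliques of size $a+1$ and independent sets of size $b+1$, where $a,b\ge1$, the summand in~\eqref{eq:main} becomes $(p_v+aq_v)(q_v+bp_v)\ge(\sqrt b\,p_v+\sqrt a\,q_v)^2$. Hence $n\ge(\sqrt a+\sqrt b)^2$.
\end{remark}

\section{A quadratic-time algorithm for \texorpdfstring{$k$}{k}-excluding vertices}
\label{sec:algorithm}

We use Ramsey's theorem with the bound of Erd\H{o}s and Szekeres~\cite{ES}: among any $4^t$ vertices of a graph, some $t$ form a clique or an independent set. For a fixed positive integer $t$, the algorithm has two steps.

\begin{enumerate}
\item Partition $V$ into sets $X$ and $Y$ as follows. While at least $4^t$ vertices are unassigned, take any $4^t$ of them and search exhaustively among these for a clique or an independent set of size $t$. Assign the set found to $X$ if it is a clique, and to $Y$ otherwise. At the end, assign the leftover vertices to $X$.

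\item For $u\in X$, let $c(u)$ be the number of non-neighbors of $u$ in $Y$. For $u\in Y$, let $c(u)$ be the number of neighbors of $u$ in $X$. Output a vertex $v$ that minimizes $c(v)$.
\end{enumerate}

\begin{lemma}
\label{lem:output}
If the output $v$ is in $X$, then every independent set containing $v$ has size at most $\frac n4+\frac nt+4^t$. If $v$ is in $Y$, the same bound holds for every clique containing $v$.
\end{lemma}

\begin{proof}
Each pair in $X\times Y$ contributes exactly~1 to $\sum_u c(u)$: at its end in $Y$ if it is an edge, and at its end in $X$ if it is not. Thus $\sum_u c(u)=|X||Y|\le n^2/4$, and so $c(v)\le n/4$.

If $v\in X$, an independent set containing $v$ has at most $c(v)$ vertices in $Y$. In $X$ it has at most one vertex from each of at most $n/t$ cliques, and fewer than $4^t$ leftover vertices. If $v\in Y$, a clique containing $v$ has at most $c(v)$ vertices in $X$. In $Y$ it has at most one vertex from each of at most $n/t$ independent sets.
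\end{proof}

To obtain our second theorem, we only have to choose $t$.

\quadratic*

\begin{proof}
Let $t=\lceil32/\delta\rceil$. If $n<t4^t$, the graph has constant size, and we test both requirements for every vertex by brute force. Otherwise we run the algorithm above. Step~1 has at most $n/t$ rounds of constant time each, and Step~2 takes time $O(n^2)$. Moreover,
\[
\frac n4+\frac nt+4^t\ \le\ \frac n4+\frac{2n}{t}\ \le\ \frac{4+\delta}{16}\,n\ \le\ \frac{16-\delta^2}{16}\,k\ <\ k .
\]
By Lemma~\ref{lem:output}, the output $v$ lies in no independent set of size $k$ if $v\in X$, and in no clique of size $k$ if $v\in Y$.

Finally, if $G$ is $k$-enabling, then $4k-4\le n\le(4-\delta)k$ by Theorem~\ref{thm:existence}, and so $k\le4/\delta$.
\end{proof}

\section{An algorithm up to the exact threshold}
\label{sec:theta}

Nothing above depends on this section. Its starting point is that the proof of Theorem~\ref{thm:existence} works for vectors as well as for sets.

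\begin{lemma}
\label{lem:vectors}
Let $d>0$ be real. For each $u\in V$, let $x_u,y_u\in\mathbb{R}^V$ be nonnegative vectors, each having entry~1 at $u$ and other entries that sum to at least $d$. If $\langle x_u,y_w\rangle\le1$ for all $u,w\in V$, then $n\ge4d$.
\end{lemma}

\begin{proof}
Decreasing entries does not increase the inner products, so assume that all the sums equal $d$. Let a clique step move from $u$ to $v\ne u$ with probability $x_u(v)/d$, and an IS step with probability $y_u(v)/d$. Define $p,q$ and draw $u,w$ as in Section~\ref{sec:bound}. Then $\mathbb{E}\,x_u(v)=p_v+dq_v$ and $\mathbb{E}\,y_w(v)=q_v+dp_v$, so~\eqref{eq:main} holds with $\langle x_u,y_w\rangle$ in place of $|C_u\cap I_w|$.
\end{proof}

\begin{definition}
Let $H$ be a graph. Choose a unit vector $h$ in a Euclidean space, and a unit vector $z_v$ for each vertex $v$, so that distinct nonadjacent vertices receive orthogonal vectors. The vector with entries $\langle h,z_v\rangle^2$ is called a {\em profile} of $H$. Let $\bar\vartheta(H)$ be the maximum sum of the entries of a profile, or~0 if $H$ has no vertices.
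\end{definition}

This is the Lov\'asz number of the complement of $H$~\cite[Theorem~5]{Lovasz}. We need three standard facts about it.

\begin{enumerate}
\item[(a)] No clique of $H$ has size larger than $\bar\vartheta(H)$~\cite[Lemma~3]{Lovasz}.
\item[(b)] If $x$ is a profile of $H$ and $y$ is a profile of its complement, then $\langle x,y\rangle\le1$~\cite[Lemma~4]{Lovasz}.
\item[(c)] $\bar\vartheta(H)$ can be computed in polynomial time to within any fixed additive error~\cite{GLS}.
\end{enumerate}

\threshold*

\begin{proof}
For each vertex $u$, let $a_u=\bar\vartheta(G[N(u)])$, where $N(u)$ is the set of neighbors of $u$. Define $b_u$ in the same way in the complement of $G$. Let $d$ be the least of these $2n$ numbers. We claim that $d\le n/4$, and in proving this we may assume that $d>0$.

Take vectors $h$ and $z_v$, $v\in N(u)$, that attain $a_u$. Set $z_u=h$, and give each remaining vertex of $G$ a unit vector in a new dimension of its own. This yields a profile $x_u$ of $G$ whose entry at $u$ is~1 and whose other entries sum to $a_u\ge d$. Construct profiles $y_u$ of the complement in the same way. By~(b), Lemma~\ref{lem:vectors} applies, which proves the claim.

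The algorithm uses~(c) to estimate all $2n$ numbers to within $\frac1{10}$, and selects the one with the smallest estimate. Since $n\le4k-5$, its true value is at most $\frac n4+\frac15<k-1$. If it is $a_u$, then by~(a) there is no clique of size $k-1$ in $N(u)$, so $u$ lies in no clique of size $k$. If it is $b_u$, then likewise $u$ lies in no independent set of size $k$.
\end{proof}

\end{document}
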